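\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Noise}{\mathrm{Noise}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

\title[A hard phase for alignment by signatures]{An unconditional hard phase for sparse graph alignment by vertex signatures}
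\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganassali, Massouli\'e and Lelarge conjectured that two sparse correlated Erd\H{o}s--R\'enyi graphs cannot be aligned efficiently below the threshold $s^*(\lambda)$ for correlation detection in Galton--Watson trees. We prove that $s^*(\lambda)$ is an exact complexity threshold for methods that locate each vertex of the first graph from a signature. The signature may be any function of the whole first graph, the decoder sees the whole second graph, and neither is limited in running time. Above the threshold, the optimal signature length is $\Theta((\log n)^{\log\lambda/\log(\lambda s)})$ bits. Below it, $n^{\Omega(1)}$ bits are needed, even to narrow the search to $o(n)$ candidates, and even if the matching is produced by a global linear assignment. No hardness assumption is used.

Below Otter's threshold we also rule out interactive protocols with polynomial communication, and bound the signal-to-noise ratio of every inner product of $\exp(n^{\delta})$ arbitrary features of the two graphs.
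\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Graph alignment.}
Two networks are observed on the same population, the names of the nodes have been erased in one of them, and the task is to put the names back. Many methods work in two stages. Each vertex first receives a description computed from its own graph, such as a degree profile \cite{DMWX}, a neighborhood \cite{GM,GML}, a vector of subgraph counts \cite{chandeliers} or a learned embedding \cite{AL}. This description is then compared with the other graph. We determine when such a method can succeed on sparse random graphs, however the descriptions are computed.

\medskip
\textbf{Correlated Erd\H{o}s--R\'enyi model.}
Let $\lambda\ge1$ and $s\in(0,1)$. Independently, each pair of vertices in $[n]$ is an edge of both $G$ and $G'$ with probability $\lambda s/n$, of $G$ alone with probability $\lambda(1-s)/n$, and of $G'$ alone with probability $\lambda(1-s)/n$. One observes $G$ and the image $H$ of $G'$ under a uniform permutation $\pi^*$.

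The \emph{overlap} of a partial map $\hat\pi$ is the fraction of vertices $u$ with $\hat\pi(u)=\pi^*(u)$. \emph{Partial recovery} means that the overlap exceeds a positive constant with high probability. It is \emph{one-sided} if moreover only $o(n)$ vertices receive a wrong image. Partial recovery is possible exactly when $\lambda s>1$ \cite{GMLimp,DD}.

\medskip
\textbf{Phase diagram.}
The neighborhoods of $u$ and $\pi^*(u)$ converge to a pair of correlated Galton--Watson trees. A \emph{one-sided test} tells such a pair from an independent one with vanishing type I error and non-vanishing power as the depth grows. Let $s^*(\lambda)\le 1$ be the threshold in $s$ for the existence of such a test. Ganassali, Massouli\'e and Lelarge \cite{GML} showed that their algorithm \texttt{MPAlign} achieves one-sided partial recovery whenever a test exists. They conjectured that otherwise no polynomial-time algorithm achieves partial recovery. By \cite{GMS}, $s^*(\lambda)\ge\sqrt\alpha$ and $s^*(\lambda)\to\sqrt\alpha$ as $\lambda\to\infty$, where $\alpha\approx0.338$ is Otter's constant. The conjectured hard phase $1/\lambda<s<s^*(\lambda)$ is therefore not empty.

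Two kinds of evidence support the conjecture. First, rules that match $u$ to $u'$ by looking only at their two tree-like neighborhoods fail below $s^*(\lambda)$ \cite{Mas}. This says nothing about methods that use cycles, distances, eigenvectors or other global features. Second, below $\sqrt\alpha$, polynomials of degree $n^{o(1)}$ cannot detect the correlation \cite{DDL,CDGL}. Li \cite{Li} obtained hardness of partial recovery in that range, assuming the low-degree conjecture.

\section*{Problem description and overview of contributions}

A \emph{signature scheme of length $b$} consists of an encoder, which maps $(G,u)$ to a word $f(G,u)\in\{0,1\}^b$, and a decoder, which receives $f(G,u)$ and $H$ and either names a vertex $\hat\pi(u)$ or abstains. Both are arbitrary functions, and they may share a random seed. For instance, the encoder may search $G$ exhaustively for rare subgraphs and record the position of $u$ relative to them, and the decoder may compute the exact posterior.

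A signature of $O(n\log n)$ bits can contain all of $G$, so this length suffices whenever $\lambda s>1$. Our main result shows that the optimal length jumps from polylogarithmic to polynomial exactly at the tree threshold.

\begin{theorem}[Optimal signature length]\label{th:main}
Fix $\lambda$ and $s<1$ with $\lambda s>1$, and let $\kappa=\log\lambda/\log(\lambda s)$.
\begin{itemize}
\item[$(i)$] If $s>s^*(\lambda)$, a polynomial-time scheme of length $O((\log n)^\kappa)$ achieves one-sided partial recovery.
\item[$(ii)$] Every scheme of length $o((\log n)^\kappa)$ has expected overlap $o(1)$.
\item[$(iii)$] If $s<s^*(\lambda)$, there is $\delta>0$ such that every scheme of length at most $n^\delta$ has expected overlap $O(n^{-\delta})$.
\end{itemize}
\end{theorem}

Below the threshold a vertex in fact stays hidden among a positive fraction of all vertices. Combining the $n$ signatures through a linear assignment, which is the usual rounding step, does not help either.

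\begin{theorem}[Lists and assignments]\label{th:lists}
Let $1/\lambda<s<s^*(\lambda)$. There are $\delta,\theta,K>0$ such that the following holds for all encoders of length at most $n^\delta$.
\begin{itemize}
\item[$(i)$] For a uniform vertex $u$, a list of at most $an$ vertices computed from $f(G,u)$ and $H$ contains $\pi^*(u)$ with probability at most $K(a+n^{-\delta})^\theta$.
\item[$(ii)$] Give each pair $(u,u')$ a score that is an arbitrary real function of $(f(G,u),H,u')$. Let $\hat\pi$ be the permutation of maximal total score, with ties broken by independent uniform secondary scores. Then $\hat\pi$ has expected overlap $o(1)$.
\end{itemize}
\end{theorem}

Our last result allows unrestricted interaction between the two graphs, and growing degrees, in the range $s<\sqrt\alpha$. A function $\Phi(G,u;H,u')$ has \emph{rank at most $r$} if it is a sum of $r$ products $\phi(G,u)\psi(H,u')$ of arbitrary real functions. We write $\dE_\otimes$ for the expectation under which the two graphs are independent and the two roots are independent and uniform.

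\begin{theorem}[Interaction and high-dimensional features]\label{th:rank}
Fix $0<s<\sqrt\alpha$. There are $\delta,K>0$, depending only on $s$, with the following property. Let $1\le\lambda=n^{o(1)}$ and $D=\lfloor n^{\delta/\log(e\lambda)}\rfloor$. For large $n$ there is a set $\cS$ of graphs with $\dP(G\notin\cS)=O(n^{-1/2})$ such that, for uniform $u$ and every $\Phi$ of rank at most $2^D$,
\begin{equation}\label{eq:rank}
\big|\dE[\Phi(G,u;H,\pi^*(u))\,\one_{G\in\cS}]\big|\le K\,\dE_\otimes[\Phi^2]^{1/2}.
\end{equation}
In particular, suppose that a party holding $(G,u)$ and a party holding $H$ exchange at most $D$ bits, in any number of rounds. Then the second party finds $\pi^*(u)$ with probability $O(n^{-1/2})$, and cannot distinguish correlated from independent graphs with vanishing error.
\end{theorem}

The same conclusions hold for a streaming algorithm that reads the edges of $G$ and then those of $H$ in $p$ passes with $D/(2p)$ bits of memory. The constant $\sqrt\alpha$ in Theorem \ref{th:rank} is optimal, since above it an inner product of $n^{o(1)}$ tree counts detects the correlation \cite{trees}.

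\begin{remark}[Scope]
These theorems restrict the information that passes between the two graphs and place no restriction on time. They do not prove the conjecture of \cite{GML} for all polynomial-time algorithms. Theorem \ref{th:main}$(iii)$ also leaves out the critical line $s=s^*(\lambda)$.
\end{remark}

\textbf{Ideas of the proof.}
The encoder does not know which edges of $G$ are common to both graphs. A given vertex at distance $d$ from $u$ is joined to $u$ by common edges with probability $s^d$. Hence a short signature is nearly independent of how the common cluster of $u$ is attached to the rest of the graph at depth $d$, and we can detach the cluster.

This does not yet give a tree problem. Detaching leaves a region of each graph with no counterpart in the other, and such a region is visible to an observer of both graphs. We therefore detach a slightly larger random tree $R$, inside which the common cluster remains hidden. We then restore the missing correlation one vertex at a time. This step needs polynomially small errors, which we get by showing that uniform integrability of the tree likelihood ratio implies a power-law tail.

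Several ingredients are borrowed. The information inequalities of Section \ref{sec:decouple} are variants of Shearer's lemma \cite{CGFS} and of strong data processing. Communication bounds for correlation problems with \emph{known} alignment appear in \cite{HLPS,ST}. The scheme in Theorem \ref{th:main}$(i)$ is \texttt{MPAlign} at depth $O(\log\log n)$. Theorem \ref{th:rank} combines the removal of dense subgraphs from \cite{DDL} with a trace norm bound of a kind that is standard in communication complexity \cite{LS}.

\medskip
\textbf{Paper organization.}
Section \ref{sec:not} sets up the models and Section \ref{sec:tail} proves the tail bound. Section \ref{sec:decouple} detaches the tree $R$. Section \ref{sec:hard} proves Theorems \ref{th:main}$(iii)$ and \ref{th:lists}, Section \ref{sec:easy} proves the rest of Theorem \ref{th:main}, and Section \ref{sec:rank} proves Theorem \ref{th:rank}.

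\section{Notations and problem statement}\label{sec:not}

\subsection{Notations}
Logarithms are natural and $I(\cdot\,;\cdot)$ denotes mutual information. The ball $B_d(g,x)$ consists of the root $x$ and the edges of $g$ with an endpoint at distance less than $d$ from $x$. To \emph{isolate} a vertex is to delete its edges, and $g^x$ is $g$ with $x$ isolated. Constants may change from line to line.

\subsection{Models of random trees}
Rooted trees are considered up to isomorphism. We write $\GW^\mu_d$ for the law of a Galton--Watson tree with offspring law $\Poi(\mu)$, cut at depth $d$. To \emph{augment} a tree, give each vertex of depth less than $d$ a further $\Poi(\lambda(1-s))$ children, each with an independent $\Poi(\lambda)$ Galton--Watson progeny down to total depth $d$.

The null law is $P_d=\GW_d^\lambda\otimes\GW_d^\lambda$. Under the correlated law $P_d^s$, the two trees are independent augmentations of one tree $\tau\sim\GW_d^{\lambda s}$. Let $L_d=dP^s_d/dP_d$. The existence of a one-sided test is monotone in $s$, by the semigroup property in \cite[Section 2.5]{GML}. We use the following parts of \cite[Theorem 1]{GML}.

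\begin{theoremA}
Let $\lambda s>1$. If no one-sided test exists, then $(L_d)_d$ is uniformly integrable under the null law. If one exists, there are $a,p>0$ such that $P_d^s(\log L_d>a(\lambda s)^d)\ge p$ for all large $d$.
\end{theoremA}

\subsection{The Poisson model}
In a \emph{Poisson pair}, each pair of vertices carries independent Poisson numbers of common, $G$-only and $H$-only edges, with means $\lambda s/n$, $\lambda(1-s)/n$ and $\lambda(1-s)/n$. After multiplicities are erased, the squared Hellinger distance to the original model is $O(n^{-3})$ per pair. The total variation distance is therefore $O(n^{-1/2})$, and we prove the lower bounds of Theorems \ref{th:main} and \ref{th:lists} for Poisson pairs.

Let $\Gamma$ be the law of either graph. Given that the second graph is $h$, the first is distributed as $\Noise(h)$, obtained by keeping each edge of $h$ with probability $s$ and adding independent $G$-only edges.

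Our bounds are uniform over schemes, so we may fix the shared seed. Let $u_1,\dots,u_k$ be distinct uniform vertices, where $k$ is fixed, and put
\[
M=(f(G,u_i))_{i\le k},\qquad w_i=\pi^*(u_i),\qquad w=(w_1,\dots,w_k).
\]
Given the unlabeled aligned pair with its roots, the labelings of $G$ and $H$ are independent and uniform. We may therefore work with aligned graphs, regard $M$ as a randomized function of the isomorphism class of $(G,u_1,\dots,u_k)$, and consider $H$ with any distinguished vertices up to isomorphism. Decoders are applied to a uniform relabeling of $H$.

The arguments involve a depth $d$ and a constant $r\in[s,1)$. We call a quantity \emph{small} if it is at most $CK^dn^{-c}$, where $K,c>0$ depend only on $(\lambda,s,r)$ and $C$ may also depend on $k$.

\begin{fact}[Exploration]\label{fact:explore}
In the Poisson graphs considered below, a breadth-first exploration to depth at most $d$ from $m$ uniform vertices can be coupled with the corresponding multitype Galton--Watson forest, with failure probability at most $Cm^2K^d/n$. The size $N$ of this forest satisfies $\dE N^p\le Cm^pK^d$ for $p\le3$.
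\end{fact}

This is the usual coupling. One gives the vertices of the forest independent uniform labels, and two labels collide with probability at most $\dE N^2/n$.

\begin{fact}[Isolated vertices]\label{fact:isolate}
Isolating $m$ distinct uniform vertices in both graphs of a Poisson pair changes its law by $O(m^2n^{-1/2})$ in total variation.
\end{fact}

\begin{proof}
Let $Z$ count the vertices isolated in both graphs. Isolating one uniform vertex multiplies the law by $Z/\dE Z$. Since $\dE Z=\Theta(n)$ and $\operatorname{Var}Z=O(n)$, the change is $O(n^{-1/2})$. Repeat this $m$ times. Some vertex is drawn twice with probability at most $m^2/n$.
\end{proof}

\section{A power-law tail for the likelihood ratio}\label{sec:tail}

In this section $1/\lambda<s<s^*(\lambda)$. Fix $s'\in(s,s^*(\lambda))$ and let $r=s/s'\in(s,1)$.

\begin{lemma}\label{lem:holder}
Let $\beta=\log(\lambda s')/(2\log\lambda)$. There is $K$ such that $P_d^{s'}(E)\le KP_d(E)^\beta$ for all $d$ and all events $E$.
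\end{lemma}

\begin{proof}
Put $\mu=\lambda s'>1$ and $B=\mu/(\mu-1)$. By Theorem A there is $\varepsilon_0>0$ such that, at every depth, an event of null probability at most $\varepsilon_0$ has correlated probability less than $1/(1+B)$.

Write $p=P_d^{s'}(E)$ and $q=P_d(E)$. We may assume $0<q\le\varepsilon_0$. Let $j$ be the largest integer with $\lambda^{2j}q\le\varepsilon_0$. For trees of depth $d+j$, let $A$ be the event that some pair of vertices at depth $j$, one in each tree, carries a pair of subtrees in $E$. Then $P_{d+j}(A)\le\lambda^{2j}q\le\varepsilon_0$.

Under $P^{s'}_{d+j}$, the common tree has $Z$ vertices at depth $j$, with $\dE Z=\mu^j$ and $\dE Z^2\le B\mu^{2j}$. They carry independent pairs of law $P_d^{s'}$. The number $X$ of these pairs in $E$ has mean $y=p\mu^j$, and $\dE X^2\le y+By^2$. Thus
\[
\frac1{1+B}>P^{s'}_{d+j}(A)\ge\dP(X>0)\ge\frac{y}{1+By}.
\]
This forces $y<1$, so $p<\mu^{-j}\le\mu(q/\varepsilon_0)^\beta$.
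\end{proof}

We apply the lemma to an asymmetric pair. Draw $\rho\sim\GW_j^{\lambda r}$ and declare each edge \emph{open} with probability $s/r$. The open cluster $\tau$ of the root has law $\GW_j^{\lambda s}$. Let $T'$ be an augmentation of $\tau$, and let $\Lambda_j$ be the likelihood ratio of $(\rho,T')$ with respect to $\GW_j^{\lambda r}\otimes\GW_j^\lambda$.

\begin{lemma}\label{lem:tail}
For all $j\ge0$ and $x\ge1$, we have $\dP(\Lambda_j(\rho,T')>x)\le Kx^{-\beta}$.
\end{lemma}

\begin{proof}
Take a pair of law $P_j^{s'}$, keep each edge of the first tree with probability $r$, and retain the component of the root. A common vertex now has $\Poi(\lambda s)$ common children, $\Poi(\lambda(r-s))$ children in the first tree only, and $\Poi(\lambda(1-s))$ in the second tree only. Children of the last two kinds have independent progenies with offspring means $\lambda r$ and $\lambda$. This is the law of $(\rho,T')$. The same operation maps $P_j$ to $\GW_j^{\lambda r}\otimes\GW_j^\lambda$.

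Let $\phi$ be the conditional probability of $\{\Lambda_j>x\}$ given the original pair. Its null expectation is at most $1/x$. Lemma \ref{lem:holder} and Jensen's inequality give
\[
\dP(\Lambda_j>x)=\int_0^1P_j^{s'}(\phi>t)\,dt\le K\int_0^1P_j(\phi>t)^\beta dt\le Kx^{-\beta}.\qedhere
\]
\end{proof}

\section{Decoupling a neighborhood of the root}\label{sec:decouple}

This section makes no assumption on the tree problem, and $r\in[s,1)$ is arbitrary.

\subsection{Two information inequalities}
We use repeatedly that, for independent variables $(\xi_i)$ and any $M$, the quantity $I(M;\xi_i\mid\xi_A)=I(\xi_i;M,\xi_A)$ is nondecreasing in the set $A\not\ni i$.

\begin{lemma}\label{lem:thin}
Let $(X_v)$ be finitely many independent Poisson processes on finite sets, and let $Y_v$ keep each point of $X_v$ with probability $s$. Let $M$ be a randomized function of $X$ with at most $2^b$ values. Put $J_v=I(M;Y_v\mid Y_{-v})$, where $Y_{-v}=(Y_{v'})_{v'\ne v}$. Then, for every set $S$ of indices,
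\[
\sum_vJ_v\le\frac{sb}{1-s}\qquad\text{and}\qquad I(Y_S;M,Y_{-S})\le\sum_{v\in S}J_v.
\]
\end{lemma}

\begin{proof}
The second inequality follows from the chain rule and the monotonicity above.

For the first, consider a single process $X$ and color its points uniformly with $m$ colors. The color classes $X^1,\dots,X^m$ are independent, and they are exchangeable jointly with $M$. Hence $i\mapsto I(M;X^1,\dots,X^i)$ is convex. It vanishes at $0$ and equals $I(M;X)$ at $m$. If $i/m\ge s$, then $Y$ can be realized as a thinning of the first $i$ classes. Letting $i/m$ tend to $s$ gives $I(M;Y)\le sI(M;X)$.

Applying this conditionally on $Y_{-v}$, we get
\[
J_v\le sI(M;X_v\mid Y_{-v})=sJ_v+sI(M;X_v\mid Y).
\]
The $X_v$ are independent given $Y$, so $\sum_vI(M;X_v\mid Y)\le I(M;X\mid Y)\le b$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Consider a randomized function of a multigraph with at most $2^b$ values, and let $F(h)$ be the law of its value on $\Noise(h)$. For $h\sim\Gamma$ and an independent uniform vertex $x$,
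\[
\dE\,\TV(F(h),F(h^x))\le K\sqrt{b/n}.
\]
\end{lemma}

\begin{proof}
Fix $h$. Let $M$ be the value, let $\xi_e$ indicate that the edge $e$ of $h$ is kept, and put $I_x=I(M;(\xi_e)_{e\ni x})$. For any ordering of the edges, $I_x\le\sum_{e\ni x}I(M;\xi_e\mid\xi_{<e})$. Each edge has two endpoints, so $\sum_xI_x\le2b$.

The law $F(h^x)$ is that of $M$ given that $\xi_e=0$ for all $e\ni x$. This event has probability $(1-s)^{\deg x}$, so Pinsker's inequality gives $\TV(F(h),F(h^x))\le(1-s)^{-\deg x}\sqrt{I_x}$. Conclude by Cauchy--Schwarz, since $\dE(1-s)^{-2\deg x}$ is bounded.
\end{proof}

\subsection{The grafted model}
\emph{Mark} all common edges, and mark each $G$-only edge independently with probability $(r-s)/(1-s)$. Given $G$, each edge is then marked with probability $r$, and each marked edge is common with probability $s/r$. Let $R=(R_1,\dots,R_k)$ be the balls of radius $d$ around $u_1,\dots,u_k$ in the marked graph. Let $\iota$ give the positions in $H$ of the vertices of $R$, so that $\iota$ sends the roots to $w$. We compare $(R,M,H,\iota)$ with a model in which $R$ is attached to the two graphs independently.

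Consider a forest in which each tree has a prescribed depth, and call the vertices at that depth \emph{terminal}. To \emph{plant} the forest in a multigraph $h$ on $[n]$, do the following.
\begin{enumerate}
\item Choose a uniform injection $\iota$ of its vertices into $[n]$, and isolate the images, called \emph{hosts}.
\item Declare each edge of the forest open with probability $s/r$, and add the images of the open edges.
\item Join each host to $\Poi(\lambda(1-s))$ uniform non-hosts, or to $\Poi(\lambda)$ of them if it is terminal. We call these edges \emph{stubs}.
\end{enumerate}
Forests with more than $n/2$ vertices have small probability and may be treated arbitrarily.

For a forest $R$ of $k$ trees with prescribed depth $d$, define a randomized function $f_R(g)$ as follows. Build all of $R$ on uniformly chosen isolated vertices of $g$. Join each of these vertices to $\Poi(\lambda(1-r))$ uniform vertices outside $R$, or to $\Poi(\lambda)$ of them if it is terminal. Return the signatures of the $k$ roots in the resulting graph, or a fixed word if $g$ has too few isolated vertices.

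In the \emph{grafted model}, we draw $R\sim(\GW_d^{\lambda r})^{\otimes k}$ and an independent Poisson pair $(g,h)$. Planting $R$ in $h$ gives $(H,\iota)$. We write $(\hat G,\hat H)$ for $(g,h)$ with the hosts isolated, and set $M=f_R(\hat G)$.

\begin{proposition}\label{prop:decouple}
Let $\dP$ be the true law of $(R,M,H,\iota)$ for an encoder of length $b$. There is a law $\dP'$, at small total variation distance from the grafted model, such that
\[
\KL(\dP\,\Vert\,\dP')\le\frac{s}{1-s}\,kb\,r^d.
\]
\end{proposition}

\begin{proof}
\step{Step 1: resampling the attachments}
Let $W$ be the set of vertices within distance $d$ of the roots in $G$, and let $\partial W$ consist of those at distance exactly $d$. For $v\in\partial W$, let $X_v$ be the set of edges of $G$ from $v$ to $W^c$, and let $Y_v$ be the common ones among them. Let $\cG_0$ be the $\sigma$-field generated by the roots and all the other edges of $G$, without their types or marks. Let $\cG$ contain in addition these types and marks, and all $H$-only edges.

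Given $\cG$, the triple $(X,Y,M)$ satisfies the assumptions of Lemma \ref{lem:thin}. Its conditional law depends only on $\cG_0$, and hence so do the numbers $J_v$. Moreover $(R,H,\iota)$ is determined by $\cG$ and $Y$.

Let $\cA\in\cG_0$ be the event that $G$ induces on $W$ a forest with one root in each tree. Its complement has small probability. On $\cA$, the terminal vertices of $R$ form a $\cG$-measurable set $S\subset\partial W$, and $\dP(v\in S\mid\cG_0)=r^d$ for each $v\in\partial W$. Define $\dP'$ by replacing $Y_S$, on $\cA$, with a conditionally independent copy when forming $H$. The graph $G$ and the word $M$ are unchanged. By Lemma \ref{lem:thin} and data processing,
\[
\KL(\dP\,\Vert\,\dP')\le\dE\Big[\one_\cA\sum_{v\in S}J_v\Big]=r^d\,\dE\Big[\one_\cA\sum_{v\in\partial W}J_v\Big]\le\frac{s}{1-s}\,kb\,r^d.
\]

\step{Step 2: identifying the resampled law}
Now explore only the marked graph. This reveals $R$, whose law is at small distance from $(\GW_d^{\lambda r})^{\otimes k}$. Its edges are common independently with probability $s/r$, and the edges between non-hosts form an independent Poisson pair. Except with small probability, the only edges between hosts are those of $R$.

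Towards each non-host, a non-terminal host has unmarked edges of $G$ with intensity $\lambda(1-r)/n$ and $H$-only edges with intensity $\lambda(1-s)/n$. A terminal host has edges of $G$ with intensity $\lambda/n$. In $H$ it has its $H$-only edges, and its common edges to non-hosts have been replaced by fresh edges to $W^c$ with intensity $\lambda s/n$. Replacing these Poisson processes by the stated numbers of uniform stubs costs $O(\dE|W|^2/n)$, which is small. The result is the grafted model, because the choice of isolated vertices in $f_R$ does not affect the isomorphism class.
\end{proof}

\section{The hard phase}\label{sec:hard}

We now take $1/\lambda<s<s^*(\lambda)$, with $r$ and $\beta$ as in Section \ref{sec:tail}.

\subsection{Planted trees are hidden}
Let $\rho_1,\dots,\rho_m$ be independent, with $\rho_i\sim\GW_{j_i}^{\lambda r}$ and $j_i\le d$. Plant them in an independent $h\sim\Gamma$. Let $H$ be the result and $w_i$ the host of the $i$th root. Put $\Lambda^{(i)}=\Lambda_{j_i}(\rho_i,B_{j_i}(H,w_i))$, with value $+\infty$ if the ball is not a tree. We write $\dE_0$ for the expectation under which the trees, $H\sim\Gamma$ and the uniform vertices $w_i$ are all independent.

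\begin{lemma}\label{lem:plant}
There is a small $\varepsilon$ such that, for $k\le m$, $x\ge1$ and every $[0,1]$-valued function $\phi$ of $(\rho_1,\dots,\rho_m,H,w_1,\dots,w_k)$,
\[
\dE\big[\phi\,\one_{\Lambda^{(1)},\dots,\Lambda^{(k)}\le x}\big]\le x^k(\dE_0\phi+m^2\varepsilon),\qquad
\dP(\Lambda^{(1)}>x)\le Kx^{-\beta}+m^2\varepsilon.
\]
\end{lemma}

\begin{proof}
\step{Step 1: root clusters only}
Suppose first that $m=k$ and that only the open root clusters $\tau_i$ of the $\rho_i$ are planted, with their stubs. Let $\varepsilon_1=CK^d/n$. Up to an error $\varepsilon_1$, the graph $H$ consists of the edges of the $\tau_i$ and an independent Poisson graph. The latter has intensity $\lambda(1-s)/n$ on pairs containing a non-terminal host, and $\lambda/n$ on all other pairs.

Explore the balls $B_{j_i}(H,w_i)$. Up to an error $\varepsilon_1$, they are disjoint and are independent augmentations of the $\tau_i$. Under $\dE_0$ they are, up to the same error, independent $\GW^\lambda_{j_i}$ trees. The exploration examines every pair containing a non-terminal host. So, given the trees and the balls, the rest of $H$ has the same law in both models. A change of measure on the trees and balls now gives
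\begin{equation}\label{eq:change}
\dE\Big[\phi\prod_{i\le k}\one_{\Lambda^{(i)}\le x}\Big]\le\dE_0\Big[\phi\prod_{i\le k}\Lambda^{(i)}\one_{\Lambda^{(i)}\le x}\Big]+3x^k\varepsilon_1,
\end{equation}
with the convention $\infty\cdot0=0$. Lemma \ref{lem:tail} gives $\dP(\Lambda^{(1)}>x)\le Kx^{-\beta}+2\varepsilon_1$.

\step{Step 2: forgetting the root}
In Step 1 take $k=1$, $x=n^{1/4}$, and $\phi$ depending only on $(\rho_1,H)$. The expectation on the right of \eqref{eq:change} is $\dE_0[\phi A]$, where $A$ is the average of $\Lambda^{(1)}\one_{\Lambda^{(1)}\le x}$ over all $n$ choices of $w_1$. Let $a(\rho_1)\le1$ be the mean of this truncated ratio when the ball is an independent $\GW^\lambda_{j_1}$ tree. Fact \ref{fact:explore} for two vertices gives $\dE_0(A-a(\rho_1))^2\le x^2\varepsilon_1$. Hence
\[
\dE\phi\le\dE_0\phi+x\sqrt{\varepsilon_1}+Kx^{-\beta}+5x\varepsilon_1.
\]
As $\phi$ is arbitrary, the law of $(\rho_1,H)$ is at small distance from $\GW_{j_1}^{\lambda r}\otimes\Gamma$.

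\step{Step 3: the other clusters}
Plant a whole tree $\rho\sim\GW_j^{\lambda r}$, and let $\eta_j$ be the distance from the law of $(\rho,H)$ to $\GW_j^{\lambda r}\otimes\Gamma$. Condition on the root cluster and the closed edges leaving it. The subtrees beyond these edges are independent Galton--Watson trees, and on average at most $\lambda^{j-i}$ of them have prescribed depth $i<j$.

Plant these subtrees one after another, and the root cluster last. This agrees with simultaneous planting unless two chosen vertices coincide, which has small probability. Planting a subtree of depth $i$ in a sample of $\Gamma$ produces, up to an error $\eta_i$, a sample of $\Gamma$ independent of that subtree. With Step 2 we obtain
\[
\eta_j\le\varepsilon_2+\sum_{i<j}\lambda^{j-i}\eta_i\qquad(j\le d)
\]
for a small $\varepsilon_2$. By induction $\eta_j\le(2\lambda)^j\varepsilon_2$, which is small.

In the general case, first plant $\rho_{k+1},\dots,\rho_m$ and the subtrees hanging from $\tau_1,\dots,\tau_k$. Up to $m^2$ times a small error, the result has law $\Gamma$ and is independent of all the trees and of the $\tau_i$. Then plant the $\tau_i$ and apply Step 1.
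\end{proof}

\subsection{Restoring the correlation}
Let $F_R(h)$ be the law of $f_R(\Noise(h))$. In the grafted model, $M$ is computed from a noisy copy of $H$ with the hosts removed, so it could reveal where the hosts are. We show that it does not.

\begin{proposition}\label{prop:refill}
Let $b\le\sqrt n$. In the grafted model, replacing $M$ by a fresh sample from $F_R(H)$ changes the law of $(R,M,H,\iota)$ by a small amount.
\end{proposition}

\begin{proof}
Let $N$ be the number of vertices of $R$. By Fact \ref{fact:isolate}, given $R$, both $(\hat G,\hat H)$ and $(\Noise(\hat H),\hat H)$ are within $O(N^2n^{-1/2})$ of a Poisson pair. Up to isomorphism, $(H,\iota)$ can be generated from $(R,\hat H)$ alone, since it does not matter which isolated vertices serve as hosts. At a small cost we may therefore draw $M$ from $F_R(\hat H)$.

It remains to bound $\dE\,\TV(F_R(H),F_R(\hat H))$. List the hosts $x_1,\dots,x_N$ in breadth-first order of $R$, and let $H_i$ be $H$ with $x_1,\dots,x_i$ isolated. Then $H_0=H$ and $H_N=\hat H$.

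Fix $i$ and condition on the offspring numbers of the first $i-1$ vertices, on the event $N\ge i$. The remaining vertices of $R$ form $m$ independent Galton--Watson trees, with $i-1+m\le N$, and $x_i$ hosts the root of one of them. Up to collisions, $H_{i-1}$ is obtained by isolating $i-1$ uniform vertices in a sample of $\Gamma$ and then planting these $m$ trees. By Fact \ref{fact:isolate}, we may omit the isolation.

Apply Lemma \ref{lem:plant} with the single root $x_i$ and the function
\[
\phi=\TV\big(F_R(H_{i-1}),F_R(H_{i-1}^{x_i})\big).
\]
Lemma \ref{lem:vertex} holds for each fixed $R$, so $\dE_0\phi\le Cn^{-1/4}$. The conditional expectation of $\phi$ is thus at most
\[
x\big(Cn^{-1/4}+(i+m)^2\varepsilon\big)+Kx^{-\beta}
\]
for a small $\varepsilon$ and every $x\ge1$. Taking for $x$ a sufficiently small power of $n$ bounds this by $(i+m)^2\varepsilon'$ with $\varepsilon'$ small. Summing over $i$ gives $\dE\,\TV(F_R(H),F_R(\hat H))\le4\varepsilon'\dE N^3$, which is small.
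\end{proof}

\subsection{Proof of Theorems \ref{th:lists} and \ref{th:main}$(iii)$}
Take $d=\lfloor\gamma\log n\rfloor$, with $\gamma>0$ such that all the small quantities above are bounded by a negative power of $n$. Then take $\delta\in(0,1/2)$ such that they are $O(n^{-\delta})$ and $r^d=O(n^{-3\delta})$. Neither $\gamma$ nor $\delta$ depends on $k$. Let $b\le n^\delta$.

In the true model, let $\Lambda(u)$ be $\Lambda_d$ evaluated at the marked ball of $u$ and $B_d(H,\pi^*(u))$, with value $+\infty$ unless both are trees. Let $\dQ$ be the law under which $R\sim(\GW_d^{\lambda r})^{\otimes k}$ and $H\sim\Gamma$ are independent, $M\sim F_R(H)$, and
\[
w_1,\dots,w_k\ \text{are independent, uniform, and independent of }(M,H).
\]
Combine Proposition \ref{prop:decouple}, Pinsker's inequality, Proposition \ref{prop:refill} and Lemma \ref{lem:plant}. For all $x\ge1$ and all $[0,1]$-valued functions $\phi(M,H,w)$, we get
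\begin{align}
\dE\big[\phi\,\one_{\Lambda(u_1),\dots,\Lambda(u_k)\le x}\big]&\le x^k\big(\dE_\dQ\phi+Cn^{-\delta}\big),\label{eq:dom}\\
\dP(\Lambda(u_1)>x)&\le Kx^{-\beta}+Cn^{-\delta}.\label{eq:tailgraph}
\end{align}

\step{Lists}
Take $k=1$, and let $\phi$ indicate that $w_1$ is in the list. Then $\dE_\dQ\phi\le a$. We may assume $a+n^{-\delta}\le1$. Adding \eqref{eq:dom} and \eqref{eq:tailgraph} with $x=(a+n^{-\delta})^{-1/(1+\beta)}$ proves Theorem \ref{th:lists}$(i)$, with $\theta=\beta/(1+\beta)$. The case $a=1/n$ gives Theorem \ref{th:main}$(iii)$, after replacing $\delta$ by $\theta\delta$.

\step{Assignments}
Suppose that the expected overlap is at least $2\eta>0$ along a subsequence. Fix $x$ with $Kx^{-\beta}\le\eta/2$. Call $u$ \emph{good} if $\hat\pi(u)=\pi^*(u)$ and $\Lambda(u)\le x$. By \eqref{eq:tailgraph}, the expected fraction of good vertices is eventually at least $\eta$. By Jensen's inequality, $u_1,\dots,u_k$ are all good with probability at least $\eta^k-o(1)$.

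When they are, the identity is the optimal assignment for the $k\times k$ matrix of scores of the pairs $(u_i,w_j)$, since otherwise $\hat\pi$ could be improved. Let $\phi(M,H,w)$ be the probability, over the secondary scores, that the identity is optimal for this matrix. Under $\dQ$ the columns are exchangeable and the optimum is unique, so $\dE_\dQ\phi=1/k!$. Letting $n\to\infty$ in \eqref{eq:dom} gives $\eta^k\le x^k/k!$ for every $k$. This fails for large $k$, which proves Theorem \ref{th:lists}$(ii)$. \qed

\section{Optimal signatures in the easy phase}\label{sec:easy}

\subsection{Proof of Theorem \ref{th:main}$(i)$}
Take $a,p$ from Theorem A, and let $d$ be the least integer with $a(\lambda s)^d\ge4\log n$. Then $\lambda^d=\Theta((\log n)^\kappa)$. For a large constant $A$, call a ball of radius $d+1$ \emph{admissible} if it is a tree with at most $A\lambda^d$ vertices.

The signature of $u$ is the shape of $B_{d+1}(G,u)$ if this ball is admissible, and a failure symbol otherwise. This takes $O(\lambda^d)$ bits. The decoder applies the rule with three dangling trees from \cite{GML}. It calls $u'$ a \emph{candidate} if $B_{d+1}(H,u')$ is admissible and three distinct children of $u$ can be paired with three distinct children of $u'$ so that each pair of subtrees has $L_d>n^4$. It returns the candidate if there is exactly one. With high probability, the ratios are computed in polynomial time by the recursion of \cite{GML}. For the analysis, take $\pi^*$ to be the identity.

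\step{Step 1: true matches}
The vertex $u$ is its own candidate with probability at least $p^3\,\dP(\Poi(\lambda s)\ge3)-O(1/A)-o(1)$. This is bounded away from $0$ for large $A$. By Fact \ref{fact:explore}, these events are asymptotically independent for two vertices. Chebyshev's inequality shows that with high probability they hold for a positive fraction of the vertices.

\step{Step 2: false matches}
With probability $1-o(1)$, the ball of radius $2d+3$ around $u$ in $G\cup H$ is a tree. Assume this, and let $u'\ne u$ be a candidate. If the subtrees at paired children $v,v'$ meet, then $v$ or $v'$ lies on the unique path from $u$ to $u'$ in this tree. This happens for at most two of the three pairs, so some pair of subtrees is vertex-disjoint.

Fix $u',v,v'$ and trees $t,t'$ with at most $A\lambda^d$ vertices. If $i(t)$ is the number of vertices of $t$ at depth less than $d$, then $\GW_d^\lambda(t)=\lambda^{|t|-1}e^{-\lambda i(t)}/\aut(t)$, where $\aut$ counts rooted automorphisms. Count the labeled copies of $t$ and $t'$, and impose the absence of further edges only towards vertices outside both copies and $\{u,u'\}$. This shows that $B_d(G-u,v)$ and $B_d(H-u',v')$ are disjoint copies of $t$ and $t'$ with probability at most $(1+o(1))P_d(t,t')$.

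Since $P_d(L_d>n^4)\le n^{-4}$, a union bound over $u',v,v'$ shows that $u$ has a false candidate with probability $o(1)$. Hence only $o(n)$ vertices have one, with high probability. Discarding colliding outputs makes $\hat\pi$ injective and loses $o(n)$ vertices. \qed

\subsection{Proof of Theorem \ref{th:main}$(ii)$}
We use Proposition \ref{prop:decouple} with $k=1$ and $r=s$, so that all edges of $R$ are open. Fix $\varepsilon>0$ and let $d$ be maximal with $(\lambda s)^d\le\varepsilon\log n$. Small quantities are then $n^{-\Omega(1)}$. Also $s^d=\Theta((\log n)^{1-\kappa})$, so $\KL(\dP\Vert\dP')=o(\log n)$.

Let $\sigma$ record $R$ and the number of stubs at each host in $H$. Let $c_x$ be the total number of children and stubs of $x$, and put $\|\sigma\|=\sum_{x\in R}(1+c_x)^2$. By Fact \ref{fact:explore} and Markov's inequality, for any constant $c_0>0$,
\begin{equation}\label{eq:sigma}
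\dP(\|\sigma\|>c_0\log n)\le K\varepsilon/c_0+o(1).
\end{equation}

Fix $\sigma$ with $\|\sigma\|\le c_0\log n$. Take a Poisson pair $(g,h)$ and an independent uniform vertex $w$. Given $f_R(g)$ and $h$, the decoder returns $w$ with probability at most $1/n$. Explore this pair from $w$ following $\sigma$, ordering the new edges at each vertex at random and not exploring the ends of stubs. Let $E_\sigma$ be the event that each explored vertex $x$ has exactly $c_x$ new edges, all $H$-only and leading to distinct new vertices. For large $n$,
\[
\dP(E_\sigma)\ge\frac12\prod_{x\in R}e^{-\lambda(2-s)}\frac{(\lambda(1-s))^{c_x}}{c_x!}\ge\frac12e^{-K\|\sigma\|}\ge\frac12n^{-1/2},
\]
provided $c_0=c_0(\lambda,s)$ is small enough.

Given $E_\sigma$, the triple $(g,h,w)$ has the law of $(\hat G,H,w_1)$ in the grafted model, conditioned on $\sigma$ and on the stubs having distinct ends. Let $E$ be the event that the decoder succeeds and $\|\sigma\|\le c_0\log n$. We have shown that $E$ has probability $O(n^{-1/2})$ in the grafted model, so $\dP'(E)\le n^{-\Omega(1)}$. Therefore
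\[
\dP(E)\le\frac{\KL(\dP\Vert\dP')+\log2}{\log(1/\dP'(E))}=o(1).
\]
Combine this with \eqref{eq:sigma} and let $\varepsilon\to0$. \qed

\section{Interaction and low rank below Otter's threshold}\label{sec:rank}

We prove Theorem \ref{th:rank} in the original model. Put $p=\lambda/n$ and $\ell=\log n/\log(e\lambda)$, so that $\ell\to\infty$ and $D\le e^{\delta\ell}\le n^\delta$. Choose $0<\delta\le1/20$ with $z:=s^2e^{300\delta}<\alpha$. For a graph $F$, let $m(F)$ and $v(F)$ be its numbers of edges and of non-isolated vertices.

\subsection{Removing dense subgraphs}
Call a graph \emph{sparse} if each of its subgraphs $F$ with $m(F)\le D$ satisfies $m(F)-v(F)\le8m(F)/\ell$. Let $\cS$ be the set of sparse graphs. If $m\le D$ and $j=m-v>8m/\ell$, the expected number of subgraphs of $G$ with $v$ vertices and $m$ edges is at most
\[
\Big(\frac{en}v\Big)^v\Big(\frac{e\lambda v}{n}\Big)^m\le(e\lambda)^{2m}\Big(\frac Dn\Big)^j\le n^{-5j/8}.
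\]
Summing over $v\le D$ and $j\ge1$ gives $\dP(G\notin\cS)=O(n^{-1/2})$.

Root the graphs at vertex $1$. Let $A_e$ be the edge indicators, let $\sigma=\sqrt{p(1-p)}$, and put $\chi_S=\prod_{e\in S}(A_e-p)/\sigma$. A \emph{pattern} $F$ is an orbit of edge sets under the permutations fixing $1$. The functions $\psi_F=N_F^{-1/2}\sum_{S\in F}\chi_S$, where $N_F$ is the size of the orbit, form an orthonormal basis of the functions invariant under these permutations.

Write $F=F_1\sqcup F_2$, where $F_1$ is the union of the components with more edges than vertices, and put $t(F)=m(F_1)-v(F_1)$.

\begin{lemma}\label{lem:dense}
If $m=m(F)\in[1,D]$ and $t=t(F)\ge72m/\ell$, then $\|\one_\cS\psi_F\|_2^2\le n^{-t/8}$.
\end{lemma}

\begin{proof}
\step{Step 1: rewriting $\psi_F$ on $\cS$}
Expand $\chi_{F_1}$ in monomials of the $A_e$. On $\cS$, only the monomials of sparse graphs can be nonzero. Expanding these back gives, on $\cS$,
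\[
\chi_{F_1}=\sum_{F'\subset F_1\text{ sparse}}c_{F'}\chi_{F'},\qquad|c_{F'}|\le2^m(p/\sigma)^{m(F_1)-m(F')}.
\]
Summing over the embeddings of $F$ expresses $\psi_F$, on $\cS$, as a sum of at most $2^m$ terms indexed by $F'$. Each term is a multiple of $\psi_{F'\sqcup F_2}$. Put
\[
j=t-\big(m(F')-v(F')\big)\ge t-8m/\ell\ge t/2.
\]
If $F$ has $v$ non-root vertices and $\aut(F)$ rooted automorphisms, then $N_F=(n-1)\cdots(n-v)/\aut(F)$. The squared norm of the term indexed by $F'$ is therefore at most
\begin{equation}\label{eq:term}
c_{F'}^2\,n^{v(F_1)-v(F')}\,\frac{\aut(F'\sqcup F_2)}{\aut(F)}\le(8\lambda)^mn^{-j}\,\frac{\aut(F'\sqcup F_2)}{\aut(F)}.
\end{equation}

\step{Step 2: automorphisms}
Let $\Aut$ count unrooted automorphisms, ignoring isolated vertices. Then $\aut(F)\ge\Aut(F_1)\Aut(F_2)/(2m)$. The graph $F_1$ has at most $t$ components, so its cycle space has dimension at most $2t$. It follows that $F'$ has at most $2t-(t-j)\le3j$ components. The restriction to $F'$ of an automorphism of $F'\sqcup F_2$ is determined by the image of one vertex per component and by a bijection between neighborhoods at each vertex. Hence
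\[
\aut(F'\sqcup F_2)\le(2m)^{3j}\Aut(F_2)\prod_x\deg_{F_1}(x)!.
\]

The ratio $\prod_x\deg_{F_1}(x)!/\Aut(F_1)$ is at most the number of non-isomorphic ways to order the half-edges at each vertex of $F_1$. To encode such an ordering, choose a rooted spanning forest and list the vertices in depth-first order. For each half-edge, record whether it leads to a child, leads to the parent or lies outside the forest, and mark the end of each vertex. This is a word of fixed length at most $3m$ on four letters. It remains to pair the half-edges of at most $2t$ edges outside the forest. The ratio is thus at most $64^m(2m)^{2t}$.

So the quotient of automorphism counts in \eqref{eq:term} is at most $128^m(2D)^{7j}\le128^mn^{j/2}$. By the triangle inequality,
\[
\|\one_\cS\psi_F\|_2^2\le(4096\lambda)^mn^{-t/4}\le n^{9m/\ell-t/4}\le n^{-t/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
The sum $\Sigma=\sum_{m(F)\le D}s^{2m(F)}\|\one_\cS\psi_F\|_2^2$ is bounded, for large $n$, by a constant depending only on $s$.
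\end{lemma}

\begin{proof}
Let $U_m$ count the patterns with $m$ edges and $t=0$. By Otter's theorem \cite{Otter}, there are at most $\alpha^{-m}(m+1)^{O(1)}$ connected graphs with $m$ edges and at most one cycle. Forming multisets of components and choosing a root preserves convergence of the generating function below $\alpha$. Hence $\sum_mU_mz^m<\infty$.

A pattern with parameters $(m,t)$ arises by adding $t$ edges to one with parameters $(m-t,0)$ on the same vertices. So there are at most $(2D)^{2t}U_{m-t}$ of them. If $t\le72m/\ell$, then $(2D)^{2t}\le e^{300\delta m}$, and we bound the norm by $1$. Otherwise Lemma \ref{lem:dense} applies, and $(2D)^{2t}n^{-t/8}\le1$. Thus $\Sigma\le\sum_{m\ge t\ge0}z^mU_{m-t}<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rank}}
Average $\Phi$ over independent relabelings of its two arguments. This preserves the left side of \eqref{eq:rank} and increases neither the rank nor $\|\Phi\|:=\dE_\otimes[\Phi^2]^{1/2}$. We may thus regard $\Phi$ as an invariant function of two graphs rooted at $1$, evaluated at $(G,G')$.

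Let $(C_{F,F'})$ be the coefficients of $\Phi\one_{G\in\cS}$ in the basis $\psi_F\otimes\psi_{F'}$. This matrix has rank at most $2^D$ and Frobenius norm at most $\|\Phi\|$. The edge correlation is $\bar s=(s-p)/(1-p)\in[0,s]$, and so
\[
\dE[\Phi\one_{G\in\cS}]=\sum_F\bar s^{\,m(F)}C_{F,F}.
\]
The sum of the $|C_{F,F}|$ is at most the trace norm, hence at most $2^{D/2}\|\Phi\|$. Since $2s^2<1$, the patterns with more than $D$ edges contribute at most $\|\Phi\|$ in absolute value. The others contribute
\[
\dE_\otimes\Big[\Phi\sum_{m(F)\le D}\bar s^{\,m(F)}(\one_\cS\psi_F)(G)\,\psi_F(H)\Big].
\]
The $\psi_F(H)$ are orthonormal, so this is at most $\sqrt\Sigma\,\|\Phi\|$ in absolute value. Lemma \ref{lem:sum} now gives \eqref{eq:rank}.

Finally, fix the random seeds of a protocol with at most $D$ bits. It has at most $2^D$ transcripts, and the inputs that produce a given transcript form a product set. Hence the indicator $\Phi$ that the second party outputs $u'$ has rank at most $2^D$, and $\dE_\otimes\Phi^2\le1/n$. The success probability is therefore at most $Kn^{-1/2}+\dP(G\notin\cS)$. In the same way, a test with type I error $q$ has power at most $K\sqrt q+O(n^{-1/2})$. Both bounds survive averaging over the seeds. \qed

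\section{Conclusion, open questions}

The tree threshold $s^*(\lambda)$ arose as the limit of one local algorithm. For every mean degree $\lambda>1$, it is also the limit of all methods based on signatures of $n^{o(1)}$ bits. Above it, the neighborhood of a vertex is a signature of optimal length up to a constant factor. Three questions remain.

\begin{itemize}
\item[Q1.] What is the optimal signature length at $s=s^*(\lambda)$? Our proof hides the common cluster in a larger tree, which needs some room below the threshold.
\item[Q2.] Do interactive protocols need polynomial communication for all $s<s^*(\lambda)$? Theorem \ref{th:rank} covers $s<\sqrt\alpha$, which matches $s^*(\lambda)$ in the limit of large degrees.
\item[Q3.] What is the optimal exponent in Theorem \ref{th:main}$(iii)$? In particular, are $n^{1-o(1)}$ bits needed in the part of the hard phase close to $\lambda s=1$?
\end{itemize}

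\begin{thebibliography}{99}

\bibitem{AL} W. Azizian and M. Lelarge. Expressive power of invariant and equivariant graph neural networks. \emph{ICLR}, 2021.

\bibitem{CDGL} G. Chen, J. Ding, S. Gong and Z. Li. A computational transition for detecting correlated stochastic block models by low-degree polynomials. arXiv:2409.00966.

\bibitem{CGFS} F. Chung, R. Graham, P. Frankl and J. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.

\bibitem{DD} J. Ding and H. Du. Matching recovery threshold for correlated random graphs. \emph{Ann. Statist.} 51, 2023.

\bibitem{DDL} J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erd\H{o}s--R\'enyi graphs. arXiv:2311.15931.

\bibitem{DMWX} J. Ding, Z. Ma, Y. Wu and J. Xu. Efficient random graph matching via degree profiles. \emph{Probab. Theory Related Fields} 179, 2021.

\bibitem{GM} L. Ganassali and L. Massouli\'e. From tree matching to sparse graph alignment. \emph{COLT}, 2020.

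\bibitem{GMLimp} L. Ganassali, L. Massouli\'e and M. Lelarge. Impossibility of partial recovery in the graph alignment problem. \emph{COLT}, 2021.

\bibitem{GML} L. Ganassali, L. Massouli\'e and M. Lelarge. Correlation detection in trees for planted graph alignment. arXiv:2107.07623.

\bibitem{GMS} L. Ganassali, L. Massouli\'e and G. Semerjian. Statistical limits of correlation detection in trees. arXiv:2209.13723.

\bibitem{HLPS} U. Hadar, J. Liu, Y. Polyanskiy and O. Shayevitz. Communication complexity of estimating correlations. \emph{STOC}, 2019.

\bibitem{Li} Z. Li. Computational lower bounds for correlated random graphs via algorithmic contiguity. arXiv:2502.09832.

\bibitem{LS} N. Linial and A. Shraibman. Lower bounds in communication complexity based on factorization norms. \emph{Random Structures Algorithms} 34, 2009.

\bibitem{chandeliers} C. Mao, Y. Wu, J. Xu and S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. arXiv:2209.12313.

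\bibitem{trees} C. Mao, Y. Wu, J. Xu and S. H. Yu. Testing network correlation efficiently via counting trees. \emph{Ann. Statist.} 52, 2024.

\bibitem{Mas} L. Massouli\'e. Computational thresholds in high-dimensional statistics: the case of graph alignment. arXiv:2510.24914.

\bibitem{Otter} R. Otter. The number of trees. \emph{Ann. of Math.} 49, 1948.

\bibitem{ST} K. R. Sahasranand and H. Tyagi. Communication complexity of distributed high dimensional correlation testing. arXiv:2005.10571.

\end{thebibliography}

\end{document}
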